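\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,tabularx,hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\rp}{\mathbb{R}_{\ge 0}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\vs}{\varsigma}

\begin{document}
\title{Decentralized funnel control under arbitrary input coupling\\ via funnel pre-compensators}
\author{Claude}
\date{Autonomous unpublished manuscript}
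\maketitle

\begin{abstract}
We consider output tracking with prescribed performance for an unknown minimum phase system operated by several control stations. Each station measures one tracking error, drives one input and does not communicate. Existing decentralized high-gain schemes restrict the coupling of the inputs by a smallness, dominance or definiteness condition. We prove that invertibility of the high-gain matrix suffices. One explicit scalar controller, installed at every station with a different label, keeps each error in its own funnel, with bounded and continuous inputs. It admits arbitrary relative degrees and needs no output derivatives, control directions or suitable pairing of inputs and outputs. We also show that the classical funnel law, applied channel by channel through a cascade of funnel pre-compensators, succeeds whenever the high-gain matrix is a P-matrix. This condition is sharp if loops may be taken out of service.

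\medskip\noindent
\textbf{Keywords:} decentralized control, funnel control, funnel pre-compensator, output feedback, P-matrix
\end{abstract}

\section*{Nomenclature}
Below, $I\subseteq\R$ is an interval.

\medskip\noindent
\begin{tabularx}{\textwidth}{rX}
$\N$, $\rp$ & $\{1,2,\ldots\}$ and $[0,\infty)$,\\
$\|a\|$, $\|a\|_1$ & Euclidean norm and sum norm of a vector,\\
$\cC^k(I\to\R^n)$ & functions with $k$ continuous derivatives, $\cC=\cC^0$,\\
$\cL^\infty(I\to\R^n)$ & essentially bounded functions, with norm $\|\cdot\|_\infty$; $\cL^\infty_{\rm loc}$ is the local version,\\
$\cW^{1,\infty}(I\to\R^n)$ & bounded and globally Lipschitz continuous functions,\\
$M_{HJ}$ & submatrix of $M$ with rows in $H$ and columns in $J$; the empty determinant is $1$,\\
P-matrix & a square matrix all of whose principal minors are positive,\\
$D$ & differentiation with respect to time,\\
$\alpha$ & the increasing bijection $(-1,1)\to\R$, $s\mapsto s/(1-s^2)$.
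\end{tabularx}

\section{Introduction}
This article is concerned with \emph{decentralized funnel control}. A funnel controller, as introduced in~\cite{IRS02} and surveyed in~\cite{Survey}, keeps the tracking error of an unknown system within prescribed time-varying bounds. In the decentralized problem the system has $m$ inputs and $m$ outputs, and station~$i$ must compute $u_i$ from its own error $e_i=y_i-y_{{\rm ref},i}$ alone. The difficulty lies in the off-diagonal entries of the high-gain matrix $\Gamma$. A station that raises its gain to protect its own funnel disturbs the others with a force of the same order. They raise their gains in response, and this may continue without bound.

For centralized adaptive stabilization it has long been known that minimum phase and $\det\Gamma\ne0$ are enough, see~\cite{BW84,IL92} for relative degree one. Decentralized results assume much more. In the classical works~\cite{Ioa86,GS89} the subsystems interact through their states. In~\cite{WZW09} interactions through the inputs are allowed, provided they are weak. The decentralized funnel controller of~\cite{Ilc13} applies to interconnected single-input single-output systems of relative degree one. In~\cite{SRLR21} linear systems with measured state are stabilized by locally adapted gains if $\Gamma$ is an H-matrix with positive diagonal, that is, diagonally dominant after a scaling.

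Even centralized funnel controllers usually require a definite $\Gamma$. This is so in~\cite{BIR21} for input-affine systems, in the derivative-free designs based on filters~\cite{IRT07,DSB25} or pre-compensators~\cite{BR18,Lan22}, and in the recent design for arbitrary relative degree~\cite{SB26}. In adaptive tracking, definiteness has been relaxed to definiteness up to an auxiliary matrix factor~\cite{ZHS22}. To the best of our knowledge the following question has remained open, even for linear systems with two channels and relative degree one.

\begin{quote}
\emph{Can non-communicating, model-free local controllers achieve prescribed performance for every minimum phase system with invertible high-gain matrix?}
\end{quote}

We answer it affirmatively in Theorem~\ref{Thm:main}. The system may be nonlinear, disturbed and of arbitrary relative degree, and no derivative is measured. The diagonal of $\Gamma$ may vanish, so that no station acts directly on the error it sees. A station needs to know only the relative degree of its own input and a label that distinguishes it from the others. The controller switches finitely often and its gains can be very large. We therefore also examine the classical funnel law, which does not switch. By Theorem~\ref{Thm:P} it works for all P-matrices. This class strictly contains both the H-matrices of~\cite{SRLR21} and the matrices with positive definite symmetric part of~\cite{SB26}.

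Our starting point is the cascade of funnel pre-compensators of Berger and Reis~\cite{BR18} and its analysis by Lanza~\cite{Lan22}. The cascade replaces a signal by a nearby one with known derivatives. Lanza first bounds its states using only the fact that the errors lie in their funnels, and afterwards resolves the circular dependence between the gains by geometrically graded margins. We move the cascade to the input side of each station and follow the same two steps, now for gains that are coupled through an arbitrary matrix.

Several other ingredients have precedents. Input filters reduce the relative degree in~\cite{IRT07,DSB25,SB26}. Switching secures transient performance in~\cite{MD91}, and oscillating functions overcome an unknown sign in~\cite{Nus83}. Widely separated diagonal gains go back to~\cite{FF58}, and parallel feedforward is used in~\cite{Bar87}.

Section~\ref{Sec:FPC} introduces the cascade. Section~\ref{Sec:main} gives the system class, the controller and the main result, which is proved in the Appendix. Section~\ref{Sec:P} treats the classical funnel law and the necessity of our assumptions, and Section~\ref{Sec:Ex} contains two examples.

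\section{The funnel pre-compensator}\label{Sec:FPC}
We need only the simplest pre-compensator of the type in~\cite{BR18,Lan22}. It has order one and a constant funnel, and we omit the constant part of the gain and the input term. For $r\in\N$ and a continuous signal $v:[0,\omega)\to\R$, a cascade of $r-1$ such blocks is given by
\begin{equation}\label{eq:cascade}
z_0:=v,\qquad \dot z_k=\alpha(z_{k-1}-z_k),\quad z_k(0)=v(0),\quad k=1,\ldots,r-1,\qquad z:=z_{r-1}.
\end{equation}
By definition, a solution evolves in
\[
\Omega_r:=\{(z_0,\ldots,z_{r-1})\in\R^r \mid |z_{k-1}-z_k|<1,\ k=1,\ldots,r-1\}.
\]
On $\Omega_r$ we define smooth functions
\[
Z_0:=z_{r-1},\qquad Z_{j+1}:=\sum_{k=1}^{r-1}\frac{\partial Z_j}{\partial z_k}\,\alpha(z_{k-1}-z_k),\qquad j=0,\ldots,r-2 .
\]

\begin{Lemma}\label{Lem:cascade}
Every solution of~\eqref{eq:cascade} on $[0,\omega)$ has the following properties.
\begin{enumerate}[label=(\roman*)]
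\item $|v-z|\le r-1$.
\item $z\in\cC^{r-1}$ and $z^{(j)}=Z_j(z_0,\ldots,z_{r-1})$ for $j=0,\ldots,r-1$.
\item If $v\in\cW^{1,\infty}([0,\omega)\to\R)$, then $(z_0,\ldots,z_{r-1})$ stays in a compact subset of $\Omega_r$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Assertion (i) is the triangle inequality. By induction, $Z_j$ depends only on $z_{r-1-j},\ldots,z_{r-1}$. In particular it does not depend on $z_0$ for $j\le r-2$, and the chain rule gives (ii).

For (iii), let $z_{k-1}$ have Lipschitz constant $L$ and put $\delta:=z_{k-1}-z_k$. Then $\delta(0)=0$ and $D|\delta|\le L-\alpha(|\delta|)$ almost everywhere. Hence $|\delta|\le\alpha^{-1}(L)<1$ and $|\dot z_k|\le L$. Induction over $k$ completes the proof.
\end{proof}

We complete the cascade by
\begin{equation}\label{eq:u}
u:=\sum_{j=0}^{r-1}\binom{r-1}{j}Z_j(z_0,\ldots,z_{r-1}),\qquad \dot\eta=-\eta+z,\quad \eta(0)=0 .
\end{equation}
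Then $u$ is continuous and
\begin{equation}\label{eq:u-eta}
u=(D+1)^{r-1}z=(D+1)^r\eta,
\end{equation}
although no signal is differentiated in~\eqref{eq:cascade},~\eqref{eq:u}. For $r=1$ we have $u=z=v$, and for $r=2$ we have $u=z+\alpha(v-z)$.

\section{Main result: decentralized funnel control for every invertible high-gain matrix}\label{Sec:main}

\subsection{System class}
We consider systems
\begin{equation}\label{eq:sys}
\begin{aligned}
\dot x(t)&=Ax(t)+Bu(t)+f\big(d(t),T(x)(t)\big),\qquad x|_{[-\tau,0]}=x^0\in\cC([-\tau,0]\to\R^n),\\
y(t)&=Cx(t).
\end{aligned}
\end{equation}
Here $\tau\ge0$, $A\in\R^{n\times n}$, $B=[b_1,\ldots,b_m]\in\R^{n\times m}$, $C\in\R^{m\times n}$, $d\in\cL^\infty(\rp\to\R^{n_d})$, the function $f$ is continuous, and $T:\cC([-\tau,\infty)\to\R^n)\to\cL^\infty_{\rm loc}(\rp\to\R^{n_T})$.

\begin{Definition}
Let $r_1,\ldots,r_m\in\N$. System~\eqref{eq:sys} belongs to the class $\cS(r_1,\ldots,r_m)$ if the following conditions hold.
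\begin{enumerate}[label=(S.\arabic*),leftmargin=*]
\item\label{S1} $CA^kb_i=0$ for all $i$ and $0\le k\le r_i-2$, and the high-gain matrix
\[
\Gamma:=[CA^{r_1-1}b_1,\ldots,CA^{r_m-1}b_m]
\]
is invertible.
\item\label{S2} $\det\begin{bmatrix}A-\lambda I_n&B\\C&0\end{bmatrix}\ne0$ for all $\lambda\in\mathbb C$ with $\operatorname{Re}\lambda\ge0$.
\item\label{S3} For each $c>0$ there is $c'>0$ such that $\|C\xi\|_\infty\le c$ implies $\|T(\xi)\|_\infty\le c'$.
\item\label{S4} $T$ is causal: if $\xi_1=\xi_2$ on $[-\tau,t]$, then $T(\xi_1)=T(\xi_2)$ almost everywhere on $[0,t]$. Moreover, $T$ is locally Lipschitz: for $t\ge0$ and $\xi\in\cC([-\tau,t]\to\R^n)$ there are $h,\delta,c>0$ such that any two continuous extensions $\xi_1,\xi_2$ of $\xi$ which stay $\delta$-close to $\xi(t)$ on $[t,t+h]$ satisfy
\[
\big\|(T(\xi_1)-T(\xi_2))|_{[t,t+h]}\big\|_\infty\le c\,\big\|(\xi_1-\xi_2)|_{[t,t+h]}\big\|_\infty .
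\]
\end{enumerate}
\end{Definition}

\begin{Remark}
With $x=(y,\dot y,\ldots,y^{(r-1)})$, the class $\cS(r,\ldots,r)$ contains the systems
\[
y^{(r)}=\sum_{k=1}^rR_ky^{(k-1)}+f\big(d,T(y,\ldots,y^{(r-1)})\big)+\Gamma u
\]
of~\cite{Lan22,SB26}, in which $T$ is bounded whenever $y$ is. Indeed, the determinant in~\ref{S2} then equals $\pm\det\Gamma$. Thus linear minimum phase systems with strict relative degree are covered, as are delays and stable nonlinear internal dynamics. In~\eqref{eq:sys} the degrees may also differ between the inputs, and the nonlinearity may enter every equation.
\end{Remark}

The following lemma shows that, with the cascades in place, the system behaves like the static map $\eta\mapsto\Gamma\eta$ plus a signal of bounded speed. Part (i) assumes no bound on the inputs or on any gain.

\begin{Lemma}\label{Lem:red}
Consider a system in $\cS(r_1,\ldots,r_m)$. Let each $u_i$ be generated by~\eqref{eq:cascade},~\eqref{eq:u} with $r=r_i$ from a continuous signal $v_i$, and denote the corresponding signals by $z_{i,k},z_i,\eta_i$. Suppose that a solution on $[0,\omega)$, $\omega\le\infty$, has bounded output $y$.
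\begin{enumerate}[label=(\roman*)]
\item The signals $\eta$ and $\dot\eta-v$ are bounded, and $w:=y-\Gamma\eta\in\cW^{1,\infty}([0,\omega)\to\R^m)$.
\item If also $v\in\cW^{1,\infty}$, then $u$ is bounded, $x,\eta,z_{i,k}\in\cW^{1,\infty}$, and the $i$-th cascade stays in a compact subset of $\Omega_{r_i}$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Continuing $x$ constantly after an arbitrary $t<\omega$, we see from~\ref{S3} and causality that $F:=f(d,T(x))$ is essentially bounded on $[0,\omega)$. Put
\[
S:=\sum_{i=1}^m\sum_{k=0}^{r_i-1}(A+I_n)^kb_i\,(D+1)^{r_i-1-k}\eta_i,\qquad
\tilde B:=[(A+I_n)^{r_1}b_1,\ldots,(A+I_n)^{r_m}b_m].
\]
Applying $D-A=(D+1)-(A+I_n)$ to $S$ gives a telescoping sum. By~\eqref{eq:u-eta} and~\ref{S1},
\begin{equation}\label{eq:S}
(D-A)S=Bu-\tilde B\eta,\qquad CS=\Gamma\eta .
\end{equation}
Hence $\tilde x:=x-S$ satisfies $C\tilde x=w$ and
\[
\dot{\tilde x}=A_0\tilde x+\tilde B\Gamma^{-1}y+F,\qquad A_0:=A-\tilde B\Gamma^{-1}C .
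\]

We claim that $A_0$ is Hurwitz. Let $A_0\xi=\lambda\xi$ with $\operatorname{Re}\lambda\ge0$, and set $\nu:=-\Gamma^{-1}C\xi$. Then $(\lambda I_n-A)\xi=\tilde B\nu$. Define $\bar S$ like $S$, with $\lambda,\nu$ in place of $D,\eta$, and put $\bar u_i:=(\lambda+1)^{r_i}\nu_i$. As in~\eqref{eq:S}, we have $(\lambda I_n-A)\bar S=B\bar u-\tilde B\nu$ and $C\bar S=\Gamma\nu$. Thus
\[
(\lambda I_n-A)(\xi+\bar S)=B\bar u,\qquad C(\xi+\bar S)=0 .
\]
By~\ref{S2}, $\bar u=0$ and $\xi+\bar S=0$. It follows that $\nu=0$, $\bar S=0$ and $\xi=0$, which proves the claim.

Consequently $\tilde x$ and $w$ belong to $\cW^{1,\infty}$. Then $\eta=\Gamma^{-1}(y-w)$ is bounded, and so is $\dot\eta-v=-\eta+(z-v)$ by Lemma~\ref{Lem:cascade}(i). This proves (i).

Under the assumption of (ii), Lemma~\ref{Lem:cascade}(iii) gives the compactness statement. Hence all $\dot z_{i,k}$ and $z_i,\ldots,z_i^{(r_i-1)}$ are bounded. Therefore $\dot\eta$, $u$, $S$, $x=\tilde x+S$ and finally $\dot x$ are bounded.
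\end{proof}

\subsection{The controller's design parameters}
Station $i$ has a reference $y_{{\rm ref},i}\in\cW^{1,\infty}(\rp\to\R)$ and a funnel function $\vp_i$ from
\[
\Phi:=\Big\{\vp\in\cW^{1,\infty}(\rp\to\R)\ \Big|\ \vp(t)>0\text{ for }t>0,\ \liminf_{t\to\infty}\vp(t)>0\Big\}.
\]
Its objective is $\vp_i(t)|e_i(t)|<1$ for all $t\ge0$. We make two assumptions.
\begin{enumerate}[label=(A.\arabic*),leftmargin=*]
\item\label{A1} $\vp_i(0)|e_i(0)|<1$ for all $i$.
\item\label{A2} The stations carry pairwise distinct labels $\theta_1,\ldots,\theta_m\in[0,1)$.
\end{enumerate}
Condition~\ref{A1} is necessary, and it is void if $\vp_i(0)=0$. Condition~\ref{A2} holds for $\theta_i=1/(i+1)$. It also holds with probability one if the stations draw their labels independently and uniformly.

From its initial error, station $i$ computes
\begin{equation}\label{eq:par}
\gamma_i:=\frac{1+\vp_i(0)|e_i(0)|}{2},\qquad
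\beta_i:=\frac{1-\gamma_i}{2\|\vp_i\|_\infty},\qquad
\bar e_i(t):=\frac{\gamma_i\,e_i(0)}{\max\{\gamma_i,\ \vp_i(t)|e_i(0)|\}} .
\end{equation}
The curve $\bar e_i\in\cW^{1,\infty}$ starts at $e_i(0)$ and satisfies $\vp_i|\bar e_i|\le\gamma_i<1$. The station will keep the deviation $\hat e_i:=e_i-\bar e_i$ below $\beta_i$.

It does so in \emph{stages} $q=1,2,\ldots$, and stage $q$ occupies the interval $[t_{i,q},t_{i,q+1})$. We set $t_{i,1}:=0$ and, with $\inf\emptyset=\infty$,
\begin{equation}\label{eq:switch}
t_{i,q+1}:=\inf\Big\{t>t_{i,q}\ \Big|\ |\hat e_i(t)-\hat e_i(t_{i,q})|=\frac{\beta_i}{q(q+1)}\Big\}.
\end{equation}
Starting from $v_i(0):=0$, the control law in stage $q$ is
\begin{equation}\label{eq:law}
\boxed{\;
\begin{gathered}
v_i(t)=v_i(t_{i,q})+\Lambda_{i,q}\sin\Big(\Lambda_{i,q}\big(\sigma_{i,q}(t)-\sigma_{i,q}(t_{i,q})\big)\Big),\\
\sigma_{i,q}:=\hat e_i+q^{-3}\eta_i,\qquad \Lambda_{i,q}:=\exp\big((q+\theta_i)^2\big).
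\end{gathered}\;}
\end{equation}
Here $v_i(t_{i,q})$ is the final value of the preceding stage, so $v_i$ is continuous. The signals $u_i$ and $\eta_i$ are obtained from $v_i$ by~\eqref{eq:cascade},~\eqref{eq:u} with $r=r_i$.

\subsection{The controller applied to minimum phase systems}
A \emph{solution} of the closed loop on $[0,\omega)$ is a locally absolutely continuous function $(x,(z_{i,k})_{k\ge1},\eta)$ which satisfies the initial conditions and, almost everywhere, the differential equations. We require that every compact subinterval of $[0,\omega)$ contains only finitely many switching times. A solution is \emph{maximal} if no solution extends it properly. The definition allows switching times to accumulate at $\omega$, and the theorem shows that they do not.

\begin{Theorem}\label{Thm:main}
Consider a system~\eqref{eq:sys} in $\cS(r_1,\ldots,r_m)$. Let $y_{{\rm ref},i}\in\cW^{1,\infty}(\rp\to\R)$ and $\vp_i\in\Phi$, and assume~\ref{A1},~\ref{A2}. Let every station apply~\eqref{eq:par}--\eqref{eq:law} together with~\eqref{eq:cascade},~\eqref{eq:u}. Then the closed loop has a solution, and every solution has a maximal extension. For each maximal solution:
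\begin{enumerate}[label=(\roman*)]
\item $\omega=\infty$, and every station switches only finitely often;
\item $u$ is continuous, and $x$, $u$, $v$, $\eta$, all $z_{i,k}$ and all $\dot z_{i,k}$ are bounded;
\item the errors stay uniformly inside their funnels:
\[
\vp_i(t)|e_i(t)|\le\frac{1+\gamma_i}{2}<1\qquad\text{for all }t\ge0,\ i=1,\ldots,m .
\]
\end{enumerate}
\end{Theorem}

We outline the argument here and give the details in the Appendix. The thresholds in~\eqref{eq:switch} sum to $\beta_i$, so the errors lie in their funnels for as long as the solution exists. Lemma~\ref{Lem:red} then gives bounds that do not depend on the stages reached. It remains to find one stage $q$ which no station ever leaves.

The term $q^{-3}\eta_i$ replaces $\Gamma$ by $\Gamma+q^{-3}I_m$, whose principal minors are non-zero and at worst polynomially small in $q$. The labels separate the stations in stage $q$ by factors that are exponentially large in $q$. Seen from one such station, the stronger stations hold their signals $\sigma_{j,q}$ almost constant, and the weaker ones are negligible. The station therefore faces a scalar integrator whose gain is a quotient of two principal minors. Whatever the sign of this gain, the sine provides a barrier within one period on either side. Hence the error moves too little to end the stage.

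\begin{Remark}
No station knows $m$, $n$, any entry or sign of $\Gamma$, or the funnels, labels and switching times of the others. The price is the growth of $\Lambda_{i,q}$. Like the universal stabilizers of~\cite{BW84,Nus83}, the controller settles what is possible in principle. We claim neither moderate input amplitudes nor robustness to sampling or to non-Lipschitz measurement noise.
\end{Remark}

\section{Decentralized control without switching}\label{Sec:P}
We now replace~\eqref{eq:par}--\eqref{eq:law} by the classical funnel law
\begin{equation}\label{eq:plain}
v_i(t)=-\alpha\big(\vp_i(t)e_i(t)\big)=-\frac{\vp_i(t)e_i(t)}{1-\vp_i(t)^2e_i(t)^2}.
\end{equation}
No labels are needed, and $\eta_i$ is used only in the analysis. Solutions are now required to satisfy $\vp_i|e_i|<1$. We use two facts from~\cite{GN65}.
\begin{enumerate}[label=(P.\arabic*),leftmargin=*]
\item\label{P1} $M$ is a P-matrix if and only if there is no $a\ne0$ with $a_j(Ma)_j\le0$ for all $j$.
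\item\label{P2} For a P-matrix $M$ there is a vector $p$ such that all entries of $p$ and $Mp$ are positive.
\end{enumerate}

\begin{Theorem}\label{Thm:P}
Consider a system in $\cS(r_1,\ldots,r_m)$ whose high-gain matrix is a P-matrix. Let $y_{{\rm ref},i}\in\cW^{1,\infty}(\rp\to\R)$ and $\vp_i\in\Phi$, and assume~\ref{A1}. Then the closed loop with~\eqref{eq:plain},~\eqref{eq:cascade},~\eqref{eq:u} has a maximal solution. Every maximal solution is global, has property (ii) of Theorem~\ref{Thm:main}, and satisfies $\sup_{t\ge0}\vp_i(t)|e_i(t)|<1$ for all $i$.
\end{Theorem}

The proof is in the Appendix. It uses graded margins as in~\cite[Appendix, Step~2b]{Lan22}, but assigns them to sets of channels according to their size. Property~\ref{P2}, applied to all principal submatrices, plays a similar role for reflected paths in an orthant~\cite{BEK91}.

Both theorems also yield stabilization.

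\begin{Corollary}\label{Cor}
Let $f=0$ and $\lambda_0>0$. Assume~\ref{S1}, and assume the condition in~\ref{S2} for all $\operatorname{Re}\lambda\ge-\lambda_0$. Let station $i$ feed $e^{\lambda_0t}y_i(t)$ into the controller of Theorem~\ref{Thm:main}, with zero reference and $\vp_i(0)=0$, and multiply the controller's output by $e^{-\lambda_0t}$. Then $\|x(t)\|+\|u(t)\|=O(e^{-\lambda_0t})$ for every initial state. If $\Gamma$ is a P-matrix, the same holds for the controller of Theorem~\ref{Thm:P}.
\end{Corollary}
\begin{proof}
The signals multiplied by $e^{\lambda_0t}$ solve the system $(A+\lambda_0I_n,B,C)$. It has the same $r_i$ and $\Gamma$, and it satisfies~\ref{S2}.
\end{proof}

In the setting of~\cite{SRLR21}, where $C=I_n$ and $\Gamma=B$ is invertible, every $\lambda_0>0$ is admissible. The second controller then has the form $u=-\operatorname{diag}(k_i(t))\,x$ with bounded, locally computed gains $k_i\ge0$. So, if the gains need not be monotone, the H-matrix condition can be replaced by the P-matrix condition.

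We next show in which sense our assumptions are needed.

\begin{Proposition}\label{Prop}
Let $\Gamma\in\R^{m\times m}$.
\begin{enumerate}[label=(\roman*)]
\item If $\Gamma$ is singular, there is a constant $d$ such that every solution of $y^{(r)}=\Gamma u+d$ on $\rp$ is unbounded, whatever the input.
\item If $\Gamma$ is not a P-matrix, there are a set $J\ne\emptyset$, a constant $d$ and $y(0)\in(-1,1)^J$ with the following property. No solution of $\dot y=\Gamma_{JJ}u+d$ which satisfies $u_jy_j\le0$ for all $j\in J$ stays in $(-1,1)^J$ for all $t\ge0$.
\item Let $\Gamma$ have zero diagonal, and let $\prod_i\vp_i(t_1)>\prod_i\vp_i(0)>0$ for some $t_1$. Then no static $\cC^1$ laws $u_i=k_i(t,y_i)$ keep the solutions of $\dot y=\Gamma u$ in the funnels $\vp_i|y_i|<1$ for all initial values in these funnels.
\end{enumerate}
\end{Proposition}
\begin{proof}
(i) Take $d\ne0$ with $d^\top\Gamma=0$. Then $(d^\top y)^{(r)}=\|d\|^2$.

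(ii) By~\ref{P1} there is $a\ne0$ with $a_j(\Gamma^\top a)_j\le0$ for all $j$. Let $J$ be its support, $d:=(a_j)_{j\in J}$ and $W:=\sum_{j\in J}(|a_j|-a_jy_j)$. All summands are positive on $(-1,1)^J$. Choose $y(0)$ with $W(0)<\min_{j\in J}|a_j|$. As long as $y$ stays in the cube and $W<\min_{j\in J}|a_j|$, we have $a_jy_j>0$. This gives $a_ju_j\le0$ and $(\Gamma^\top a)_ju_j\ge0$ for $j\in J$. Hence $\dot W\le-\|d\|^2$, and $W$ cannot remain positive.

(iii) The closed-loop vector field has zero divergence, so its flow preserves volume. It cannot map the box at time $0$ into the box of smaller volume at time $t_1$.
\end{proof}

By (i), no weaker condition on $\Gamma$ than invertibility suffices for chains of integrators, even if the controller is centralized and knows the system. By (ii), the P-matrices form the largest class for which~\eqref{eq:plain} works and which is closed under removing loops. By (iii), Theorem~\ref{Thm:main} cannot be achieved with smooth static local laws, even for relative degree one.

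\section{Examples}\label{Sec:Ex}
\begin{Example}
Let $g_1,g_2\ne0$ and $f_1,f_2\in\cC(\R^2\to\R)$ be unknown, let $d_1,d_2$ be bounded, and consider
\[
\ddot y_1=f_1(y)+d_1+g_1u_2,\qquad \dot y_2=f_2(y)+d_2+g_2u_1 .
\]
This system belongs to $\cS(1,2)$, with $\Gamma=\left[\begin{smallmatrix}0&g_1\\ g_2&0\end{smallmatrix}\right]$. Each input enters only the equation of the other station's output, yet Theorem~\ref{Thm:main} applies.

Suppose that $\theta_1>\theta_2$ and both stations are in stage $q$, and put $\mu=q^{-3}$. Station~1 holds $\hat e_1+\mu\eta_1$ almost constant. A small change of $\hat e_1$ therefore causes a large change of $\eta_1$, which station~2 observes in $e_2$. In this way station~1 relays its error through the plant. The effective gains of the two stations are $\mu$ and $\mu-g_1g_2/\mu$.
\end{Example}

\begin{Example}
The matrix
\[
\Gamma=\begin{bmatrix}1&3&0\\0&1&3\\3&0&1\end{bmatrix}
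\]
has determinant $28$, and all its other principal minors equal $1$. Hence Theorem~\ref{Thm:P} applies. The eigenvalues are $4$ and $(-1\pm3\sqrt3\,\mathrm i)/2$. So there is no $Q=Q^\top>0$ for which $Q\Gamma+\Gamma^\top Q$ is definite, and $\Gamma$ is not an H-matrix. Every constant feedback $u=-ky$ with $k\ne0$ makes $\dot y=\Gamma u$ unstable. Nevertheless, three identical copies of~\eqref{eq:plain} achieve prescribed performance with bounded gains.
\end{Example}

\section{Conclusion}
For minimum phase systems with invertible high-gain matrix, tracking with prescribed performance requires no communication between the channels, no model and no output derivatives. For P-matrices the classical funnel law, combined with a cascade of pre-compensators, already suffices. We have not treated state-dependent high-gain matrices or minimum phase systems that violate~\ref{S1}. We also do not know how far the growth of the gains in~\eqref{eq:law} can be reduced.

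\section*{Appendix}
We use the local existence part of the standard theorem for functional differential equations~\cite[Thm.~B.1]{IR09}, in the following form. Let $\mathcal D\subseteq[t_0,\infty)\times\R^N$ be relatively open. Let $G:\mathcal D\times\R^{n_T}\to\R^N$ be measurable in $t$, continuous in the other arguments and locally essentially bounded. Let $T$ be causal and locally Lipschitz, and let it map bounded sets to bounded sets. Then every continuous initial trajectory on $[-\tau,t_0]$ that ends in $\mathcal D$ can be continued to a solution of $\dot X=G(t,X,T(X))$ on some interval $[t_0,t_0+h)$. In our application $T$ acts on the component $x$ of $X$, and the controller states are continued constantly to negative times.

\paragraph{Proof of Theorem~\ref{Thm:main}.}
The proof has three steps.

\medskip\noindent
\underline{Step 1}: \emph{Existence and bounds that do not depend on the stages.}

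While no station switches, $v_i$ is a continuous function of $(t,x,\eta_i)$. The closed loop then has the form above, where $\mathcal D$ expresses that each cascade lies in $\Omega_{r_i}$. Once the switchings due at a time $t_0$ have been carried out, every station is strictly below its threshold. By continuity, no further switching occurs for a short time. Thus a solution exists near $t=0$, and every solution on a compact interval $[0,t_0]$ can be continued. Zorn's lemma gives maximal extensions.

Fix a maximal solution on $[0,\omega)$. From $\hat e_i(0)=0$ and~\eqref{eq:switch} we obtain
\[
|\hat e_i(t)|\le\sum_{q=1}^\infty\frac{\beta_i}{q(q+1)}=\beta_i,\qquad
\vp_i(t)|e_i(t)|\le\gamma_i+\|\vp_i\|_\infty\beta_i=\frac{1+\gamma_i}{2}.
\]
Hence (iii) holds on $[0,\omega)$, and $y=y_{\rm ref}+\bar e+\hat e$ is bounded. Put $\hat w:=w-y_{\rm ref}-\bar e$. By Lemma~\ref{Lem:red}(i) there is $K>0$ such that, for all $j$ and almost everywhere on $[0,\omega)$,
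\begin{equation}\label{eq:K}
\hat e=\Gamma\eta+\hat w,\qquad |\eta_j|\le K,\qquad |\dot\eta_j-v_j|\le K,\qquad |D\hat w_j|\le K .
\end{equation}

\medskip\noindent
\underline{Step 2}: \emph{There is a stage which no station leaves.}

\medskip\noindent
\underline{Step 2a}: \emph{Choice of the stage.}
By~\ref{A2} the numbers $q+\theta_i$, for $q\in\N$ and $1\le i\le m$, are pairwise distinct. Let $\Delta\in(0,1]$ be their minimal distance and put $\rho_q:=e^{-\Delta q}$. If $p+\theta_l<q+\theta_i$, then $(q+\theta_i)^2-(p+\theta_l)^2\ge\Delta q$. Therefore
\begin{equation}\label{eq:sep}
\Lambda_{l,p}\le\rho_q\Lambda_{i,q}\quad\text{whenever }p+\theta_l<q+\theta_i,\qquad\text{and}\qquad 1\le\rho_q\Lambda_{i,q}.
\end{equation}

For each non-empty $J\subseteq\{1,\ldots,m\}$, the function $\mu\mapsto\det(\Gamma+\mu I_m)_{JJ}$ is a non-zero polynomial of degree at most $m$. So there is $c>0$ such that all these polynomials have modulus at least $c\mu^m$ for all sufficiently small $\mu>0$.

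Let $q$ be large and $M:=\Gamma+q^{-3}I_m$. For an index set $H$, possibly empty, and an index $i\notin H$, define the row vector $a\in\R^{1\times m}$ by
\[
a_i:=1,\qquad (a_j)_{j\in H}:=-M_{\{i\}H}M_{HH}^{-1},\qquad a_l:=0\ \text{ otherwise},
\]
and put $g:=aM$. By construction and Schur's formula, with $H':=H\cup\{i\}$,
\begin{equation}\label{eq:g}
g_j=0\quad\text{for }j\in H,\qquad g_i=\frac{\det M_{H'H'}}{\det M_{HH}} .
\end{equation}
The entries of $M$ are bounded uniformly in $q$. By Cramer's rule there is $K_1\ge1$, depending only on $\Gamma$, such that $N_q:=K_1q^{3m}$ satisfies
\begin{equation}\label{eq:N}
\|a\|_1\le N_q,\qquad\|g\|_1\le N_q,\qquad |g_i|\ge1/N_q
\end{equation}
for all large $q$ and all $H,i$.

Since $N_q$ grows polynomially and $\rho_q$ decays exponentially, we can fix $q$ so large that~\eqref{eq:N} holds and
\begin{equation}\label{eq:q}
N_q^2(q+2K)\rho_q\le\frac14,\qquad 7N_q\rho_q\le\frac14,\qquad
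7me^{-q^2}+\frac{2K}{q^3}<\frac{\min_i\beta_i}{q(q+1)} .
\end{equation}
For this $q$ we write $\sigma_j:=\sigma_{j,q}$. By~\eqref{eq:K}, $\sigma=M\eta+\hat w$ on $[0,\omega)$.

\medskip\noindent
\underline{Step 2b}: \emph{Stations in stage $q$ hardly move.}
Let $[s,s')\subseteq[0,\omega)$ be an interval on which no station is in a stage above $q$, and on which the set $J$ of stations in stage $q$ is constant. We claim that
\begin{equation}\label{eq:pin}
|\sigma_i(t)-\sigma_i(s)|\le\frac{7}{\Lambda_{i,q}}\qquad\text{for all }i\in J,\ t\in[s,s').
\end{equation}
We argue by induction over $J$ in the order of decreasing labels. Let $i\in J$ and $H:=\{j\in J\mid\theta_j>\theta_i\}$, and assume~\eqref{eq:pin} for all members of $H$. For the largest label this assumption is void. Take $a,g$ from Step~2a and set
\[
\Lambda:=\Lambda_{i,q},\qquad \xi(t):=\Lambda\big(\sigma_i(t)-\sigma_i(t_{i,q})\big),\qquad \zeta:=a\sigma=g\eta+a\hat w .
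\]

A station $l\notin H\cup\{i\}$ is either below stage $q$, or it is in stage $q$ and has $\theta_l<\theta_i$. In both cases it has visited at most $q$ stages, and each such stage $p$ satisfies $p+\theta_l<q+\theta_i$. By~\eqref{eq:law}, stage $p$ changes $v_l$ by at most $\Lambda_{l,p}$. The same reasoning applies to the earlier stages of station $i$. Hence~\eqref{eq:sep} gives
\[
|v_l(t)|\le q\rho_q\Lambda\quad\text{for }l\notin H\cup\{i\},\ t\in[s,s'),\qquad |v_i(t_{i,q})|\le q\rho_q\Lambda .
\]
By~\eqref{eq:g} the large inputs $v_j$, $j\in H$, drop out of $\dot\zeta$, so that almost everywhere on $[s,s')$
\[
\dot\zeta=g_i\Lambda\sin\xi+g_iv_i(t_{i,q})+\sum_{l\notin H\cup\{i\}}g_lv_l+g(\dot\eta-v)+aD\hat w .
\]
Using~\eqref{eq:K},~\eqref{eq:sep},~\eqref{eq:N} and~\eqref{eq:q} we obtain
\begin{equation}\label{eq:zeta}
|\dot\zeta-g_i\Lambda\sin\xi|\le N_q(q\rho_q\Lambda+2K)\le N_q(q+2K)\rho_q\Lambda\le\frac{\Lambda}{4N_q}\le\frac{|g_i|\Lambda}{4}.
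\end{equation}

Define $\chi(t):=\xi(s)+\Lambda(\zeta(t)-\zeta(s))$. For $j\in H$ we have $\Lambda\le\rho_q\Lambda_{j,q}$ by~\eqref{eq:sep}. The induction hypothesis therefore yields
\begin{equation}\label{eq:chi}
|\chi(t)-\xi(t)|=\Lambda\Big|\sum_{j\in H}a_j\big(\sigma_j(t)-\sigma_j(s)\big)\Big|\le7N_q\rho_q\le\frac14 .
\end{equation}
Combining~\eqref{eq:zeta} and~\eqref{eq:chi}, we find
\[
|\dot\chi-g_i\Lambda^2\sin\chi|\le\tfrac12|g_i|\Lambda^2\qquad\text{almost everywhere on }[s,s').
\]
Choose $\chi_+\in(\chi(s),\chi(s)+2\pi]$ and $\chi_-\in[\chi(s)-2\pi,\chi(s))$ with $g_i\sin\chi_\pm=\mp|g_i|$. Then $\dot\chi<0$ at almost all times at which $\chi$ is near $\chi_+$, and $\dot\chi>0$ at almost all times at which $\chi$ is near $\chi_-$. Since $\chi$ is locally absolutely continuous, it stays in $(\chi_-,\chi_+)$. With~\eqref{eq:chi} and $\chi(s)=\xi(s)$ we conclude that $|\xi(t)-\xi(s)|\le2\pi+\frac14<7$. This is~\eqref{eq:pin} for $i$.

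\medskip\noindent
\underline{Step 2c}: \emph{No station leaves stage $q$.}
Suppose otherwise. Let $t^*<\omega$ be the first time at which a station leaves stage $q$, and let $i$ be such a station. On $[t_{i,q},t^*)$ no station is above stage $q$. The set of stations in stage $q$ contains $i$ and can only grow. So this interval splits into at most $m$ intervals to which Step~2b applies. Summing~\eqref{eq:pin} and using the continuity of $\sigma_i$ and~\eqref{eq:K}, we get
\[
\frac{\beta_i}{q(q+1)}=|\hat e_i(t^*)-\hat e_i(t_{i,q})|
\le|\sigma_i(t^*)-\sigma_i(t_{i,q})|+\frac{2K}{q^3}
\le7me^{-q^2}+\frac{2K}{q^3}.
\]
This contradicts~\eqref{eq:q}.

\medskip\noindent
\underline{Step 3}: \emph{Boundedness and $\omega=\infty$.}

By Step~2 each station switches at most $q-1$ times, so $v$ is bounded. By~\eqref{eq:K}, $\eta$ and $\hat e$ are then globally Lipschitz. Since $v_i$ is continuous and is given by~\eqref{eq:law} on finitely many intervals, $v\in\cW^{1,\infty}$. Lemma~\ref{Lem:red}(ii) now gives (ii) on $[0,\omega)$.

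If $\omega$ were finite, the same lemma would show that all states have limits at $\omega$, with the limit of the $i$-th cascade in $\Omega_{r_i}$. By Step~1 the solution could be continued, contrary to maximality. Hence $\omega=\infty$. \qed

\paragraph{Proof of Theorem~\ref{Thm:P}.}
Again there are three steps.

\medskip\noindent
\underline{Step 1}: \emph{Reduction.}
A maximal solution exists as before, with the conditions $\vp_i|e_i|<1$ added to $\mathcal D$. Fix one on $[0,\omega)$, and fix $t_0\in(0,\omega)$. On $[t_0,\infty)$ the functions $\psi_i:=1/\vp_i$ are Lipschitz and take values in some interval $[\psi_-,\psi_+]\subset(0,\infty)$. Hence $y$ is bounded, and Lemma~\ref{Lem:red}(i) gives
\begin{equation}\label{eq:edot}
\dot e=\Gamma v+b,\qquad b\in\cL^\infty([0,\omega)\to\R^m).
\end{equation}
With $\delta_i:=\psi_i-|e_i|$ we have $|v_i|=|e_i|/\big(\delta_i(1+\vp_i|e_i|)\big)$. Thus on $[t_0,\omega)$
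\begin{equation}\label{eq:v}
|v_i|\le\frac{\psi_+}{\delta_i},\qquad\text{and}\qquad |v_i|\ge\frac{\psi_-}{4\delta_i}\quad\text{if }\delta_i\le\frac{\psi_-}{2}.
\end{equation}

\medskip\noindent
\underline{Step 2}: \emph{The distances $\delta_i$ are bounded away from zero.}
Let $\vs\in\{-1,0,1\}^m\setminus\{0\}$ have support $J$. The matrix $(\vs_j\Gamma_{jl}\vs_l)_{j,l\in J}$ and its transpose are P-matrices. By~\ref{P2} and scaling, there are weights $p^\vs_j\ge1$, $j\in J$, with
\[
\sum_{j\in J}p_j^\vs\,\vs_j\Gamma_{jl}\vs_l\ge1\qquad\text{for all }l\in J .
\]
Put
\[
V_\vs:=\sum_{j\in J}p_j^\vs(\psi_j-\vs_je_j),\qquad P:=\max_\vs\sum_jp_j^\vs .
\]
All summands of $V_\vs$ are positive. On any interval where $\vs_je_j>0$ for all $j\in J$, we have $v_j=-\vs_j|v_j|$ for $j\in J$. There~\eqref{eq:edot} gives, almost everywhere,
\begin{equation}\label{eq:V}
\dot V_\vs\ge\sum_{j\in J}|v_j|-c\Big(1+\sum_{l\notin J}|v_l|\Big),
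\end{equation}
with a constant $c>0$ that is independent of $\vs$ and of the interval. Choose
\[
0<\ve<\min\Big\{\frac1P,\ \frac{\psi_-}{2},\ \min_\vs V_\vs(t_0),\ \frac{\psi_-}{4c(1+mP\psi_+)}\Big\},
\qquad \kappa_k:=\ve^{m+1-k},\quad k=1,\ldots,m .
\]
Since $P\ge1$, we have $\kappa_k\le\ve<1$.

We claim that $V_\vs>\kappa_{|J|}$ on $[t_0,\omega)$ for all $\vs$. This holds at $t_0$. Suppose that $t_1$ is the first time at which equality holds for some $\vs$, and let $k:=|J|$. We evaluate all functions at $t_1$.

For $j\in J$ we have $\psi_j-\vs_je_j\le\kappa_k<\psi_-/2$. Hence $\vs_je_j>0$ and $\delta_j\le\kappa_k$, and~\eqref{eq:v} gives $|v_j|\ge\psi_-/(4\kappa_k)$.

For $l\notin J$, extend $\vs$ to $\vs'$ with support $J\cup\{l\}$ and $\vs'_le_l=|e_l|$. Then
\[
\kappa_{k+1}\le V_{\vs'}\le P\max\{\kappa_k,\delta_l\}.
\]
Since $P\kappa_k<\kappa_{k+1}$, it follows that $\delta_l\ge\kappa_{k+1}/P$. By~\eqref{eq:v}, $|v_l|\le P\psi_+\ve/\kappa_k$.

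Using $1\le\ve/\kappa_k$, we see that the right-hand side of~\eqref{eq:V} at $t_1$ is at least
\[
\frac1{\kappa_k}\Big(\frac{\psi_-}{4}-c(1+mP\psi_+)\ve\Big)>0 .
\]
By continuity, the conditions $\vs_je_j>0$ and this positivity persist near $t_1$. So $V_\vs$ is strictly increasing near $t_1$, which contradicts $V_\vs>\kappa_k$ on $[t_0,t_1)$. The claim follows. For $|J|=1$ it yields $\delta_i\ge\kappa_1/P$ on $[t_0,\omega)$.

\medskip\noindent
\underline{Step 3}: \emph{Conclusion.}
By Step~2 and compactness of $[0,t_0]$, we have $\sup_{[0,\omega)}\vp_i|e_i|<1$. Thus $v$ is bounded, and $e$ is globally Lipschitz by~\eqref{eq:edot}. Hence $v\in\cW^{1,\infty}$ by~\eqref{eq:plain}. Boundedness of all signals and $\omega=\infty$ now follow from Lemma~\ref{Lem:red}(ii), as in Step~3 of the previous proof. \qed

\end{document}
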